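\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator*{\Prx}{\mathbf{Pr}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\Shell}{\mathrm{Shell}}
\newcommand{\Curb}{\mathbf{Curb}}
\newcommand{\Pconv}{\mathcal{P}_{\mathrm{conv}}}
\newcommand{\Dyes}{\mathcal{D}_{\mathrm{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\mathrm{no}}}
\newcommand{\Syes}{\boldsymbol{S}_{\mathrm{yes}}}
\newcommand{\Sno}{\boldsymbol{S}_{\mathrm{no}}}
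\newcommand{\calA}{\mathcal{A}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Lower Bounds for Convexity Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How many membership queries does it take to tell a convex subset of $\R^n$ from a set that is far from convex in Gaussian measure? Chen, De, Nadimpalli, Servedio and Waingarten (SODA 2025) proved three lower bounds for this problem, using three different constructions. We derive all three from one construction, with a short and elementary analysis. For an absolute constant $\eps>0$, and allowing two-sided error throughout, we show:
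\begin{itemize}
\item Adaptive $\eps$-testers need $\Omega(n^{1/8})$ queries. A polynomial bound was previously known only for one-sided error.
\item Non-adaptive $(\eps_1,\eps)$-tolerant testers need $2^{\Omega(n^{1/4})}$ queries, for every constant $0<\eps_1<\eps$.
\item Non-adaptive $\eps$-testers need $\Omega(n^{1/4}/\log n)$ queries. The previous bound was $n^{1/4-c}$, with $\eps$ depending on $c$.
\end{itemize}
The hard instance alternates between two random convex bodies on a family of parallel slabs, with thin gaps between the slabs. The three bounds come from choosing the width of the gaps.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A set fails to be convex exactly when it contains two points and misses a point between them. Three membership queries can thus refute convexity, provided one knows where to ask. In high dimension it is far from clear where to ask, even for a set that is very different from every convex set.

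Property testing makes this question precise. An algorithm has a membership oracle for an unknown set $S\subseteq\R^n$. It should accept if $S$ is convex, and reject if $S$ differs from every convex set on at least an $\eps$ fraction of the standard Gaussian measure. For constant $\eps$, the task can be solved with $2^{\tilde O(\sqrt n)}$ random samples \cite{KOS08,CFSS17}.

The first query lower bounds that grow with $n$ are due to Chen, De, Nadimpalli, Servedio and Waingarten \cite{CDNSW25}. For suitable constant distance parameters, their three main theorems state that
\begin{enumerate}
\item one-sided adaptive testers need $n^{\Omega(1)}$ queries;
\item two-sided non-adaptive tolerant testers need $2^{\Omega(n^{1/4})}$ queries; and
\item for each constant $c>0$, two-sided non-adaptive $\eps_c$-testers need $n^{1/4-c}$ queries.
\end{enumerate}
Each of these has its own hard instances and its own lengthy analysis. The purpose of this paper is to show that one pair of distributions and one indistinguishability lemma suffice for all three.

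\subsection{Our Results and Discussion}

The theorems below hold for the same absolute constant $\eps\in(0,1/2)$, which is fixed in Lemma~\ref{lem:no}. The testing models are defined in Section~\ref{sec:testing}.

\begin{theorem}[Two-sided adaptive lower bound]\label{thm:adaptive}
Every $\eps$-tester for convexity over $N(0,I_n)$ makes $\Omega(n^{1/8})$ queries, even if it is adaptive and has two-sided error.
\end{theorem}

This contains the first theorem of \cite{CDNSW25}, since one-sided error is a special case of two-sided error. For two-sided adaptive testers, the bound obtained there is $\Omega(\log n)$.

\begin{theorem}[Two-sided non-adaptive tolerant lower bound]\label{thm:tolerant}
For every constant $\eps_1\in(0,\eps)$, every non-adaptive $(\eps_1,\eps)$-tolerant tester for convexity over $N(0,I_n)$ makes $2^{\Omega(n^{1/4})}$ queries.
\end{theorem}

The second theorem of \cite{CDNSW25} gives this bound for one particular pair of constants.

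\begin{theorem}[Two-sided non-adaptive lower bound]\label{thm:nonadaptive}
Every non-adaptive $\eps$-tester for convexity over $N(0,I_n)$ makes $\Omega(n^{1/4}/\log n)$ queries.
\end{theorem}

This implies the third theorem of \cite{CDNSW25}, with a distance parameter that does not depend on $c$. Our proofs quote only the central limit theorem and the textbook tail bounds for a spherical cap and for a one-dimensional Gaussian.

\subsection{Techniques}

\subsubsection{Two Nazarov Bodies}

Like \cite{CDNSW25}, we start from a version of Nazarov's random convex body \cite{Naz03}. It is the ball of radius $\sqrt n$ with $2^{\Theta(\sqrt n)}$ random caps, called \emph{flaps}, sliced off. We give each flap a random color, $0$ or $1$. Removing only the flaps of color $j$ yields a convex body $\bK_j$.

Next we cut $\R^n$ into parallel slabs of width $1$, orthogonal to a random unit vector $\ba$. At one side of each slab we mark a strip of width $w$, and we call the union of these strips the \emph{curb}. The yes-set is $\bK_0$ with the curb deleted. The no-set agrees with $\bK_0$ on the even slabs and with $\bK_1$ on the odd slabs, again with the curb deleted. The yes-set is $2w$-close to convex. The no-set is $\Omega(1)$-far from convex with constant probability, however small $w$ is.

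\subsubsection{The Tolerant Lower Bound}

Suppose that within each flap, all queries outside the curb lie in a single slab. Then the two sets give the same answers up to a recoloring of the flaps. So a tester must find two points in a common flap and on opposite sides of a strip. For points at distance $D$, these two events are independent and have probabilities $O(e^{-D^2/(8\sqrt n)})$ and $O(e^{-nw^2/(2D^2)})$. The product is $O(e^{-wn^{1/4}/2})$ for every $D$. Taking $w$ to be a constant gives Theorem~\ref{thm:tolerant}.

\subsubsection{The Standard Lower Bounds}

We shift the slabs at random, so each point falls in the curb with probability $w$. If $w$ is a small multiple of $1/q$, a $q$-query tester is unlikely to touch the curb, and it must treat the yes-set as if it were the convex set $\bK_0$. The tolerant bound then says that the tester needs $e^{\Omega(n^{1/4}/q)}$ potential query points. A non-adaptive tester has $q$ of them, and an adaptive tester has at most $2^q$. This gives Theorems~\ref{thm:nonadaptive} and~\ref{thm:adaptive}.

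\subsection{Related Work}

Our construction is closest to the tolerant lower bound of \cite[Section~5]{CDNSW25}, and owes much to it. From there we take the form of the Nazarov body, the hidden random direction, the curb, the random bit attached to each flap, and the tradeoff between near and far pairs of queries. That argument in turn adapts lower bounds for tolerant monotonicity testing by Pallavoor, Raskhodnikova and Waingarten \cite{PRW22} and by Chen, De, Li, Nadimpalli and Servedio \cite{CDLNS24}. Collinear triples are used to certify distance from convexity in \cite[Section~4]{CDNSW25}. Random shifts of a grid are a standard device, as is listing the $2^q$ nodes of a decision tree (also used in \cite{CDNSW25}). Our treatment of the curb is a variant of the observation of Parnas, Ron and Rubinfeld \cite{PRR06} that a tester with uniformly distributed queries tolerates $\Theta(1/q)$ noise.

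What is new is the choice of yes- and no-sets. In \cite{CDNSW25}, the bit of a flap matters only at points that lie in no other flap, and points in several flaps are always deleted. The latter points contribute to the bound on the distance of the yes-set from convexity, so the proof has to compare the volumes of the two kinds of points. In our yes-set the curb is the \emph{only} defect. This removes the volume comparison. More importantly, it lets $w$ tend to $0$, which makes the other two constructions of \cite{CDNSW25} unnecessary. One of those uses a random subspace of half the dimension and a separate hidden direction for each flap. The other uses quadratic threshold functions, moment matching, and the mollifier and Lindeberg argument of \cite{CDST15}.

Convexity testing has also been studied for sample-based testers \cite{CFSS17}, on the ternary cube \cite{BBH24}, and for real-valued functions on Gaussian space \cite{FMMN26}. We are not aware of another proof of the theorems of \cite{CDNSW25}, or of an earlier polynomial lower bound for two-sided adaptive testers in their model.

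\section{Preliminaries}
\label{sec:prelims}

Random objects are set in boldface. We assume throughout that $n$ is larger than a suitable absolute constant. For measurable $S\subseteq\R^n$, let $\Vol(S):=\Prx_{\bx\sim N(0,I_n)}[\bx\in S]$.

\subsection{Geometry}

We write
\[
\Ball:=\{x\in\R^n:\|x\|\le\sqrt n\},\qquad
\Shell:=\{x\in\R^n:\sqrt n-2\le\|x\|\le\sqrt n-1\}.
\]
We use the usual bound on the measure of a spherical cap in the following form.

\begin{fact}[{\cite[Lemma~2.2]{Bal97}, \cite{Tko12}}]\label{fact:cap}
If $\ba$ is a uniformly random unit vector in $\R^n$, then for all $z\neq0$ and $w>0$,
\[
\Prx\big[|\ip{\ba}{z}|>w\big]\le 2\exp\Big(-\frac{nw^2}{2\|z\|^2}\Big).
\]
\end{fact}

\subsection{Gaussian Random Variables}

Let $\varphi$ be the density of $N(0,1)$ and let $\Psi(u):=\int_u^\infty\varphi$. The classical bounds $\frac{u}{1+u^2}\varphi(u)\le\Psi(u)\le\frac1u\varphi(u)$ for $u>0$ \cite{Gor41} give $\frac{\varphi(u)}{2u}\le\Psi(u)\le\frac{\varphi(u)}{u}$ for $u\geq 1$. Hence
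\begin{equation}\label{eq:tail}
\frac{t}{2u}\,e^{-(u^2-t^2)/2}\;\le\;\frac{\Psi(u)}{\Psi(t)}\;\le\;2\,e^{-(u^2-t^2)/2}
\qquad\text{for all }u\ge t\ge1.
\end{equation}
Let $\bx\sim N(0,I_n)$. By the central limit theorem for $(\|\bx\|^2-n)/\sqrt{2n}$, the measure of $\Shell$ tends to $\Psi(\sqrt2)-\Psi(2\sqrt2)>0.07$, so
\begin{equation}\label{eq:shell}
\Vol(\Shell)\ge 1/15.
\end{equation}
Finally, for a measurable set $T$ and a unit vector $a$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:shift}
\Vol(T+a)=\E\Big[\mathbf 1_T(\bx)\,e^{-\ip{a}{\bx}-1/2}\Big]
\le\sqrt{\Vol(T)\cdot\E\big[e^{-2\ip{a}{\bx}-1}\big]}=\sqrt{e\cdot\Vol(T)}.
\end{equation}

\subsection{Property Testing and Tolerant Property Testing}
\label{sec:testing}

Let $\Pconv$ be the family of convex subsets of $\R^n$, and let $\dist(S,\Pconv):=\inf_{L\in\Pconv}\Vol(S\triangle L)$.

\begin{definition}
An \emph{$(\eps_1,\eps_2)$-tolerant tester} for convexity is a randomized algorithm that makes membership queries to a measurable set $S\subseteq\R^n$. It must accept with probability at least $2/3$ when $\dist(S,\Pconv)\le\eps_1$, and reject with probability at least $2/3$ when $\dist(S,\Pconv)\ge\eps_2$. An \emph{$\eps_2$-tester} has the same rejection requirement, but is only required to accept (with probability at least $2/3$) when $S$ is convex.
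\end{definition}

A tester is \emph{one-sided} if it never rejects a convex set. It is \emph{non-adaptive} if its queries depend only on its random coins, and not on the answers it receives.

\section{Nazarov's Body}
\label{sec:nazarov}

Set
\[
t:=n^{1/4},\qquad p:=\Psi(t),\qquad N:=\lfloor 1/(3p)\rfloor,
\qquad\text{so that}\qquad 1/4\le Np\le 1/3.
\]
Note that $\Ball$ has radius $t^2$.

\begin{definition}[Colored Nazarov body]\label{def:nazarov}
Independently draw vectors $\bg_1,\dots,\bg_N\sim N(0,I_n)$ and uniform \emph{colors} $\bb_1,\dots,\bb_N\in\{0,1\}$. The $i$-th \emph{flap} is
\[
\bF_i:=\{x\in\Ball:\ip{\bg_i}{x}>t^3\},
\]
and for $j\in\{0,1\}$ we let
\[
\bK_j:=\Ball\setminus\bigcup_{i:\,\bb_i=j}\bF_i.
\]
\end{definition}

Each $\bK_j$ is the intersection of a ball with halfspaces, so it is convex. We need the following estimates for a single flap.

\begin{lemma}\label{lem:flap}
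For every $i\in[N]$ and all $x,y\in\R^n$:
\begin{enumerate}
\item[(i)] $\Prx[x\in\bF_i]\le p$;
\item[(ii)] $\Prx[x\in\bF_i]\ge p/30$ if $x\in\Shell$;
\item[(iii)] $\Prx[x,y\in\bF_i]\le 2p\cdot\exp\big(-\|x-y\|^2/(8\sqrt n)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $x,y\in\Ball\setminus\{0\}$, since no other point lies in a flap. Then $\Prx[x\in\bF_i]=\Psi(u)$ with $u=t^3/\|x\|\ge t$, which gives (i). If $x\in\Shell$, then $\|x\|\ge t^2-2$, so for large $n$ we have $t/u\ge0.9$ and $u^2\le t^4/(t^2-4)\le t^2+5$. By \eqref{eq:tail}, $\Psi(u)\ge0.45\,e^{-5/2}p\ge p/30$, which is (ii).

For (iii), let $D=\|x-y\|$. If $x,y\in\bF_i$ then $\ip{\bg_i}{x+y}>2t^3$. This is impossible if $x+y=0$, and otherwise it has probability $\Psi(v)$ with $v=2t^3/\|x+y\|$. The parallelogram law gives $\|x+y\|^2\le4t^4-D^2$, so
\[
v^2\ge\frac{t^2}{1-D^2/(4t^4)}\ge t^2+\frac{D^2}{4t^2}.
\]
Now apply the upper bound in \eqref{eq:tail}.
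\end{proof}

\section{The $\Dyes$ and $\Dno$ Distributions}
\label{sec:distributions}

The distributions depend on a parameter $w\in(0,1/2]$. Draw the objects of Definition~\ref{def:nazarov}. Independently of them and of each other, draw a uniform unit vector $\ba\in\R^n$ and a uniform shift $\bs\in[0,1)$. Define
\[
\bh(x):=\ip{\ba}{x}+\bs,\qquad
\bpi(x):=\lfloor\bh(x)\rfloor\bmod2,\qquad
\Curb:=\{x\in\R^n:\bh(x)-\lfloor\bh(x)\rfloor<w\}.
\]
Thus $\bpi(x)$ is the parity of the slab containing $x$. Because of the random shift,
\begin{equation}\label{eq:curb}
\Prx[x\in\Curb]=w\qquad\text{for every fixed }x\in\R^n.
\end{equation}
Let $\Dyes$ and $\Dno$ be the distributions of the sets
\[
\Syes:=\{x\notin\Curb: x\in\bK_0\}
\qquad\text{and}\qquad
\Sno:=\{x\notin\Curb: x\in\bK_{\bpi(x)}\}.
\]

\subsection{Distance to Convexity}

\begin{lemma}\label{lem:yes}
We always have $\dist(\Syes,\Pconv)\le2w$.
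\end{lemma}

\begin{proof}
Since $\bK_0$ is convex, the distance is at most $\Vol(\Curb)=\int_0^w\sum_{k\in\mathbb Z}\varphi(k+u-\bs)\,du$. Apart from the two terms whose arguments surround the origin, the terms of the sum are bounded by integrals of $\varphi$ over disjoint unit intervals. So the sum is at most $1+2\varphi(0)<2$.
\end{proof}

\begin{lemma}\label{lem:no}
There is an absolute constant $\eps\in(0,1/2)$ such that, for every $w\in(0,1/2]$,
\[
\Prx\big[\dist(\Sno,\Pconv)\ge\eps\big]\ge\eps.
\]
\end{lemma}

\begin{proof}
Consider the set of midpoints of violating triples,
\[
\bV:=\{x\notin\Sno: x-\ba\in\Sno\text{ and }x+\ba\in\Sno\}.
\]
We first show that $\bV$ is large. Fix $x\in\Shell$, and condition on any values of $\ba,\bs$ for which $x\notin\Curb$. Since $\bh(x\pm\ba)=\bh(x)\pm1$, both points $x\pm\ba$ lie in $\Ball\setminus\Curb$ and have parity $1-\bpi(x)$. Call an index $i\in[N]$
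\begin{itemize}
\item \emph{helpful} if $\bb_i=\bpi(x)$ and $\bF_i$ contains $x$;
\item \emph{harmful} if $\bb_i\ne\bpi(x)$ and $\bF_i$ contains $x-\ba$ or $x+\ba$.
\end{itemize}
These two events are disjoint, and by Lemma~\ref{lem:flap}(i) and~(ii) their probabilities $\alpha$ and $\beta$ satisfy $p/60\le\alpha\le p/2$ and $\beta\le p$. If exactly one index is helpful and none is harmful, then $x\in\bV$. The indices are independent, so this has probability
\[
N\alpha(1-\alpha-\beta)^{N-1}\ge\frac{Np}{60}\Big(1-\frac{3Np}{2}\Big)\ge\frac1{480}.
\]
By \eqref{eq:shell} and \eqref{eq:curb}, it follows that $\E[\Vol(\bV)]\ge\frac1{15}\cdot\frac12\cdot\frac1{480}=:2\delta$. As $\Vol(\bV)\le1$, we get $\Vol(\bV)\ge\delta$ with probability at least $\delta$.

Now let $L$ be any convex set and let $T=\Sno\triangle L$. For each $x\in\bV$, at least one of $x-\ba$, $x$, $x+\ba$ lies in $T$, since otherwise $L$ would contain $x\pm\ba$ but not $x$. So $\bV\subseteq(T+\ba)\cup T\cup(T-\ba)$, and \eqref{eq:shift} gives $\Vol(\bV)\le3\sqrt{e\cdot\Vol(T)}$. Therefore $\dist(\Sno,\Pconv)\ge\Vol(\bV)^2/(9e)$, and we may take $\eps:=\delta^2/(9e)$, which is less than $\delta$.
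\end{proof}

\subsection{Indistinguishability of $\Dyes$ and $\Dno$}

\begin{lemma}\label{lem:indist}
For every set $Q\subset\R^n$ of at most $m$ points, the total variation distance between the distributions of $\Syes\cap Q$ and $\Sno\cap Q$ is at most $m^2\exp(-wn^{1/4}/2)$.
\end{lemma}

\begin{proof}
Call a pair of distinct points $x,y\in Q$ \emph{bad} if $|\ip{\ba}{x-y}|>w$ and some flap contains both $x$ and $y$. These two conditions are independent. Write $D=\|x-y\|$. By Fact~\ref{fact:cap}, Lemma~\ref{lem:flap}(iii) and a union bound over the flaps, the pair is bad with probability at most
\[
2\exp\Big(-\frac{nw^2}{2D^2}\Big)\cdot2Np\exp\Big(-\frac{D^2}{8\sqrt n}\Big)\le2\exp\Big(-\frac{wn^{1/4}}{2}\Big),
\]
where we used $2Np\le1$ and the AM--GM inequality. So a bad pair exists with probability at most $m^2\exp(-wn^{1/4}/2)$.

Condition on any values of $\ba,\bs,\bg_1,\dots,\bg_N$ for which no pair is bad. The colors are still independent and uniform. It suffices to show that $\Syes\cap Q$ and $\Sno\cap Q$ now have the same distribution. Both are subsets of $Q':=(Q\cap\Ball)\setminus\Curb$.

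If $x,y\notin\Curb$ and $\lfloor\bh(x)\rfloor<\lfloor\bh(y)\rfloor$, then $\bh(y)\ge\lfloor\bh(y)\rfloor+w>\bh(x)+w$, so $|\ip{\ba}{x-y}|>w$. As no pair is bad, for each $i$ all points of $Q'\cap\bF_i$ have the same parity. Call it $\sigma_i$, with $\sigma_i=0$ if there are no such points. For $x\in Q'$ we then have
\begin{align*}
x\in\Syes&\iff\bb_i=1\text{ for every $i$ with }x\in\bF_i,\\
x\in\Sno&\iff\bb_i\oplus\sigma_i=1\text{ for every $i$ with }x\in\bF_i.
\end{align*}
The string $\sigma$ does not depend on the colors, so $\bb\oplus\sigma$ and $\bb$ are both uniform on $\{0,1\}^N$. The two distributions therefore coincide.
\end{proof}

\section{Proofs of Theorems~\ref{thm:adaptive}, \ref{thm:tolerant} and~\ref{thm:nonadaptive}}
\label{sec:proofs}

Let $\eps$ be the constant of Lemma~\ref{lem:no}, and let $\calA$ be a tester as in any of the three theorems. By taking the majority of a constant number of independent runs, we may assume that $\calA$ errs with probability at most $\eps/4$. This preserves non-adaptivity and multiplies the number of queries by a constant. Let $q\ge1$ bound the resulting number of queries, and set
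\[
m:=q\ \text{ if $\calA$ is non-adaptive},\qquad m:=2^q\ \text{ otherwise}.
\]
Once its coins are fixed, $\calA$ is a decision tree in which at most $m$ distinct points appear, so Lemma~\ref{lem:indist} applies to it. By Lemma~\ref{lem:no}, $\calA$ rejects $\Sno$ with probability at least $\eps(1-\eps/4)\ge3\eps/4$. Averaging over the coins, we obtain for every $w\in(0,1/2]$ that
\begin{equation}\label{eq:main}
\Prx[\calA\text{ rejects }\Syes]\ge\frac{3\eps}{4}-m^2\exp\Big(-\frac{wn^{1/4}}{2}\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tolerant}]
Take $w=\eps_1/2$. By Lemma~\ref{lem:yes}, the left side of \eqref{eq:main} is at most $\eps/4$. Since $m=q$, we get $q^2\ge(\eps/2)\exp(\eps_1n^{1/4}/4)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:adaptive} and~\ref{thm:nonadaptive}]
Take $w=\eps/(4q)$, and run $\calA$ on the convex set $\bK_0$. It rejects with probability at most $\eps/4$. The queries in this run depend only on $\bK_0$ and the coins, so they are independent of $\ba$ and $\bs$. By \eqref{eq:curb}, the probability that one of them lies in $\Curb$ is at most $qw=\eps/4$. If none does, then the run on $\Syes=\bK_0\setminus\Curb$ with the same coins is identical. So the left side of \eqref{eq:main} is at most $\eps/2$, and rearranging gives
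\[
q\,\ln\frac{4m^2}{\eps}\ge\frac{\eps\,n^{1/4}}{8}.
\]
With $m=2^q$ this yields $q=\Omega(n^{1/8})$. With $m=q$ it yields $q=\Omega(n^{1/4}/\log n)$.
\end{proof}

\end{document}
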